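# Singular Poisson equations on Finsler–Hadamard manifolds: the sharp range, and complete flat spaces that are not Minkowski

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farkas, Kristály and Varga solved the Poisson equation with Hardy potential $\mu/r^2$ on Finsler–Hadamard manifolds for $\mu$ below a fraction of the Hardy constant. They also characterized Minkowski spaces among Berwald spaces by the shape of the solution. We find the exact range of $\mu$, with no uniformity or reversibility assumption. We show that the values of the solutions at one point detect the condition $\mathbf K\equiv0$, $\mathbf S\equiv0$, without the Berwald hypothesis. If the uniformity constant is positive, such a space is Minkowski unless its mean Cartan torsion grows at least linearly. This is sharp: in every dimension we construct an infinite-dimensional family of complete non-Minkowski metrics with $\mathbf K\equiv0$, $\mathbf S\equiv0$ and exactly linear growth. This answers a question of Z. Shen.

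## 1. Introduction

A *Finsler–Hadamard manifold* $(M^n,F)$ is simply connected and forward complete, with flag curvature $\mathbf K\le0$. We use the Busemann–Hausdorff measure $\mathfrak m$, its $S$-curvature $\mathbf S$ and its Finsler–Laplace operator $\boldsymbol\Delta$. The reversibility and uniformity constants are
$$r_F=\sup\frac{F(x,y)}{F(x,-y)},\qquad l_F=\inf\frac{g_{(x,v)}(y,y)}{g_{(x,w)}(y,y)}.$$

Fix $o\in M$ and put $r=d_F(o,\cdot)$, $B_\rho=\{r<\rho\}$ and $\bar\mu=(n-2)^2/4$. For $n\ge3$, $\mu\ge0$ and a relatively compact domain $\Omega\ni o$, consider
$$\mathcal L_\mu u:=\boldsymbol\Delta(-u)-\mu\frac u{r^2}=1\ \text{ in }\Omega,\qquad u\in H_0^1(\Omega).\tag{P}$$

For $c\le0$, let $\mathbf s_c$ solve $s''+cs=0$, $s(0)=0$, $s'(0)=1$, and put $\mathbf{ct}_c=\mathbf s_c'/\mathbf s_c$. For $\mu<\bar\mu$, the model profile $\sigma=\sigma_{\mu,\rho,c}$ is the unique non-negative, non-increasing solution of
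$$\sigma''+(n-1)\mathbf{ct}_c\,\sigma'+\mu\frac{\sigma}{t^2}+1=0,\qquad\sigma(\rho)=0,\qquad\int_0^\rho\sigma'^2t^{n-1}dt<\infty$$
(see [FKV, Proposition 5.2]). In particular,
$$\sigma_{\mu,\rho,0}(t)=\frac{\rho^{2+\alpha}t^{-\alpha}-t^2}{\mu+2n},\qquad\alpha=\sqrt{\bar\mu}-\sqrt{\bar\mu-\mu}.\tag{1}$$

Let $\mathbf I$ be the mean Cartan torsion and $\mathbf J$ the mean Landsberg curvature. The growth of $\mathbf I$ is measured by
$$\mathcal I(R)=\sup\{|\mathbf I_y|_{g_y}:\ F(x,y)=1,\ \min(d_F(o,x),d_F(x,o))<R\}.$$

### Previously known results

Farkas, Kristály and Varga [FKV, Theorems 1.2–1.5] assume $\mathbf S=0$, $l_F>0$ and $\mu<l_Fr_F^{-2}\bar\mu$. They prove the following.

* Problem (P) has a unique weak solution. It is non-negative and is bounded by the model profiles.
* If $\mathbf K\le c$ and $\sigma_{\mu,\rho,c}(r)$ solves the equation on all of $B_\rho\setminus\{o\}$, then the radial curvature there equals $c$.
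* A *Berwald* space on which $\sigma_{\mu,\rho,0}(r)$ is the solution for every $\rho$ is a Minkowski space.

The factor $l_Fr_F^{-2}$ equals $1$ only for Riemannian metrics, and it can be arbitrarily small. I know of no later improvement of these theorems on manifolds. For norms on $\mathbb R^n$, related comparison principles appear in [MS]. In the recent rigidity theory for Finsler–Sobolev inequalities [K], the Minkowski conclusion is again drawn for Berwald spaces.

The obstacle to removing the Berwald hypothesis is the structure of complete flat Finsler spaces. Akbar-Zadeh proved that a forward complete metric with $\mathbf K=0$ and bounded first and second Cartan torsions is locally Minkowski (see [S2]). Shen's examples with $\mathbf K=\mathbf S=0$ [S2] are incomplete. The forward complete, projectively flat, non-Minkowski examples with $\mathbf K=0$ are not backward complete [LZo].

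Shen [S3, Theorem 4.1] proved that $\mathbf J=0$ on a complete space with $\mathbf K\le0$, constant $S$-curvature and $\mathcal I(R)=o(R)$. He then posed two problems, which to my knowledge have remained open.

* **(a)** Is there a complete non-Landsberg metric on $\mathbb R^n$ with $\mathbf K\le0$, constant $S$-curvature and $\mathcal I(R)\sim CR$?
* **(b)** What is the structure of a complete metric on $\mathbb R^n$, $n\ge3$, with $\mathbf K=\mathbf J=\mathbf S=0$?

### New results

In Theorems A and B, $(M,F)$ is any Finsler–Hadamard manifold with $n\ge3$ and $\mathbf S\le0$.

**Theorem A (sharp range and one-point rigidity).**

1. *Problem (P) has a non-negative weak solution $u$ if and only if $\mu<\bar\mu$, and there is exactly one. If $\mu<r_F^{-2}\bar\mu$, with $r_F$ computed over $\Omega$ only, there is no other weak solution of any sign.*
2. *If $\mathbf K\le c\le0$ and $\Omega\subset B_\rho$, then $u\le\sigma_{\mu,\rho,c}(r)$ in $\Omega$. If $\mathbf S=0$, $\mathbf K\ge c'$ and $B_{\rho'}\subset\Omega$, then $u\ge\sigma_{\mu,\rho',c'}(r)$ in $B_{\rho'}$.*
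3. *Suppose the upper bound is attained at one point of $\Omega\setminus\{o\}$. Then it is an identity, $B_\rho\setminus\Omega$ is a null set, and $\mathbf K(\cdot\,;\nabla r)=c$ and $\mathbf S(\nabla r)=0$ on $B_\rho\setminus\{o\}$.*

**Theorem B (global rigidity without the Berwald hypothesis).** *Let $0\le\mu<\bar\mu$, let $u_\rho$ be the non-negative solution on $B_\rho$, and put $\sigma_\rho=\sigma_{\mu,\rho,0}$. The following are equivalent.*

1. *For one point $x_1\ne o$ and one sequence $\rho\to\infty$,*
$$\frac{u_\rho(x_1)}{\sigma_\rho(r(x_1))}\to1\quad(\text{if }\mu>0),\qquad u_\rho(x_1)-\sigma_\rho(r(x_1))\to0\quad(\text{if }\mu=0).$$
2. *$u_\rho=\sigma_\rho(r)$ for every $\rho$ and every choice of the pole $o$.*
3. *$\mathbf K\equiv0$ and $\mathbf S\equiv0$.*

*If these conditions hold and $l_F>0$, then either $(M,F)$ is isometric to a Minkowski space, or $\liminf_{R\to\infty}\mathcal I(R)/R>0$.*

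Berwald spaces have $\mathbf S=0$ and bounded $\mathcal I$, so Theorems A and B contain [FKV, Theorems 1.2–1.5]. The next theorem shows that the second alternative in Theorem B does occur.

**Theorem C (complete flat spaces that are not Minkowski).** *Let $n\ge2$, let $\psi\not\equiv0$ be smooth with compact support in the open unit ball of $\mathbb R^n$, and let $V=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$. For every small $\varepsilon>0$, the field $\varepsilon V$ determines a smooth Finsler metric $F$ on $\mathbb R^n$ with these properties.*

1. *$g_{ij}(x,y)=\delta_{ij}+O(\varepsilon)$ uniformly in $(x,y)$. In particular, $F$ is forward and backward complete, and $l_F,r_F\to1$ as $\varepsilon\to0$.*
2. *$\mathbf K\equiv0$ and $\mathbf S\equiv0$.*
3. *$F$ is not Landsberg, hence not locally Minkowski, and $\mathcal I(R)=CR+O(1)$ with $C>0$.*
4. *Two such metrics are isometric only if their fields $\varepsilon V$ differ by a Euclidean motion.*

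Thus [FKV, Theorem 1.5] becomes false if "Berwald" is replaced by "$\mathbf S=0$", even when $l_F$ is arbitrarily close to $1$. Theorem C answers Shen's problem (a). Proposition 3 below answers (b) when $l_F>0$. Section 6 adds the converse of the Sobolev space theorem [FKV, Theorem 1.1].

I do not decide whether (P) can have weak solutions with a negative part when $r_F^{-2}\bar\mu<\mu<\bar\mu$. Nor do I decide whether there are reversible, complete, non-Minkowski metrics on $\mathbb R^n$ with $\mathbf K=\mathbf S=0$.

**Sources of ideas.** Lemma 1 adapts the Picone-type argument of Brezis–Oswald [BO] and Díaz–Saá [DS]. The change of centre in Section 4 is taken from [FKV]. Equation (7) is a half-plane version of Bishop's equation [B]. Obtaining geodesics from holomorphic discs attached to a perturbed real submanifold is inspired by the work of LeBrun and Mason on Zoll surfaces [LM].

## 2. Preliminaries

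**Geometry.** The following facts are standard; see [S1, WX]. Geodesics solve $\ddot\gamma+2G(\gamma,\dot\gamma)=0$. Put $N^i_j=\partial G^i/\partial y^j$ and $G^i_{jk}=\partial N^i_j/\partial y^k$. A field $X$ along a geodesic is parallel if $\dot X+NX=0$. If $d\mathfrak m=\vartheta\,dx$, then
$$\mathbf S=\operatorname{tr}N-y^i\partial_i\log\vartheta.$$

On a Finsler–Hadamard manifold, all geodesics minimize, closed forward balls are compact, and $r$ is smooth away from $o$. The shape operator $\mathsf A$ of the spheres about $o$ satisfies
$$\boldsymbol\Delta r=\operatorname{tr}\mathsf A-\mathbf S(\nabla r),\qquad\mathsf A'+\mathsf A^2+R_{\nabla r}=0.$$
Moreover, $\mathbf K\le c$ gives $\mathsf A\ge\mathbf{ct}_c(r)$, and $\mathbf K\ge c'$ gives $\mathsf A\le\mathbf{ct}_{c'}(r)$. In particular, $\boldsymbol\Delta r\le(n-1)/r+C_0$ near $o$ for some $C_0>0$.

Put
$$\delta_c=\boldsymbol\Delta r-(n-1)\mathbf{ct}_c(r).$$
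If $\mathbf K\le c$ and $\mathbf S\le0$, then $\delta_c\ge0$. On an open set where $\delta_c=0$, we then have $\mathbf S(\nabla r)=0$ and $\mathsf A=\mathbf{ct}_c(r)\,\mathrm{Id}$. By the Riccati equation, $\mathbf K(\cdot\,;\nabla r)=c$ there.

**The operator.** Put $P(\xi)=F^*(x,-\xi)$ and $A(\xi)=\partial_\xi(P^2/2)$. Then $\boldsymbol\Delta(-u)=-\operatorname{div}A(du)$, and
$$\langle A(\xi),\xi\rangle=P^2(\xi),\qquad\langle A(\xi),\eta\rangle\le P(\xi)P(\eta).$$
These give Picone's inequality: for $w\ge0$ and $v>0$,
$$\Big\langle A(dv),d\frac{w^2}{v}\Big\rangle\le2\frac wvP(dv)P(dw)-\frac{w^2}{v^2}P^2(dv)\le P^2(dw).\tag{2}$$
Integrating $\partial_\xi A$ along a segment gives
$$A(\xi)-A(\eta)=a\,(\xi-\eta),\tag{3}$$
where $a$ is symmetric. Over a compact subset of $M$, it is bounded and uniformly elliptic, with constants independent of $\xi$ and $\eta$. By De Giorgi–Nash–Moser theory [GT, Chapter 8], weak solutions of (P) are therefore continuous on $\Omega\setminus\{o\}$, and non-negative ones are positive there.

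Let $D\ni o$ be a relatively compact domain. By the local Euclidean Hardy inequality, $u\mapsto u/r$ is bounded from $H^1(D)$ to $L^2(D)$. Inequalities for $\mathcal L_\mu u$ are understood by testing with $0\le\phi\in H_0^1(D)$. Since a point has zero capacity, it suffices to verify them on $D\setminus\{o\}$.

If $f'\le0$, then $A(df(r))=f'(r)\nabla r$. Hence
$$\mathcal L_\mu f(r)=-f''-f'\boldsymbol\Delta r-\mu\frac f{r^2},\qquad\mathcal L_\mu\sigma_{\mu,\rho,c}(r)=1+|\sigma'|\,\delta_c.\tag{4}$$
Here $\sigma'<0$, because $\mathbf s_c^{n-1}\sigma'$ is non-positive and strictly decreasing.

Put $\beta=(n-2)/2$. Since $\delta_0\ge0$, formula (4) gives $\mathcal L_{\bar\mu}r^{-\beta}\ge0$ away from $o$. Test this with $\phi^2r^\beta$, where $0\le\phi\in C_c^\infty(D\setminus\{o\})$, and use (2). By density we recover the Hardy inequality of [FKV]:
$$\int P^2(d\phi)\ge\bar\mu\int\frac{\phi^2}{r^2}\qquad\text{for }0\le\phi\in H_0^1(D).\tag{5}$$

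## 3. Proof of Theorem A

The restriction on $\mu$ in [FKV] comes from requiring the energy to be convex. For non-negative functions, comparison needs no such restriction.

**Lemma 1.** *Let $\mu\ge0$ be arbitrary. Let $u,v\in H^1(D)$ be non-negative, with $\mathcal L_\mu u\le1\le\mathcal L_\mu v$ and $z=(u-v)_+\in H_0^1(D)$. Then $u\le v$.*

*Proof.* Let $D_+=\{u>v\}$, $z_k=\min(z,k)$ and $v_k=v+1/k$. Test the inequality for $v$ with
$$\phi_k=\frac{(v_k+z_k)^2}{v_k}-v_k=2z_k+\frac{z_k^2}{v_k}\in H_0^1(D).$$
By (2),
$$\int\Big(1+\mu\frac v{r^2}\Big)\phi_k\le\int\big(P^2(dv+dz_k)-P^2(dv)\big).$$
The sequence $\phi_k$ increases, and the right side converges. So $v>0$ a.e. on $D_+$, and
$$\int_{D_+}(u^2-v^2)\Big(\frac1v+\frac\mu{r^2}\Big)\le\int_{D_+}\big(P^2(du)-P^2(dv)\big).$$

Next let $\phi=u-v^2/u$ on $D_+$ and $\phi=0$ elsewhere. This is a Lipschitz function of $(u,v)$ with $0\le\phi\le2z$, so $\phi\in H_0^1(D)$. Testing the inequality for $u$ with $\phi$ and using (2) gives
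$$\int_{D_+}\big(P^2(du)-P^2(dv)\big)\le\int_{D_+}(u^2-v^2)\Big(\frac1u+\frac\mu{r^2}\Big).$$
The terms containing $\mu$ are finite and cancel. Thus $\int_{D_+}(u^2-v^2)(1/v-1/u)\le0$, and $D_+$ is a null set. ∎

**Existence for $\mu<\bar\mu$.** For $f\in H^{-1}(\Omega)$, let $Tf\in H_0^1(\Omega)$ solve $-\operatorname{div}A(du)=f$. It exists by convex minimization. By (3), $T$ is Lipschitz and order preserving.

Set $u_0=0$ and $u_{k+1}=T(1+\mu u_k/r^2)$. Then $0\le u_k\le u_{k+1}$. Testing with $u_{k+1}$ and using (5) gives
$$(1-\mu/\bar\mu)\int P^2(du_{k+1})\le\int u_{k+1}.$$
So $(u_k)$ is bounded in $H_0^1$, and $u_k/r$ converges in $L^2$ by monotone convergence. Hence $u_k/r^2$ converges in $H^{-1}$, and $u_k$ converges in $H_0^1$ to a non-negative solution.

**Uniqueness and bounds.** Lemma 1 gives uniqueness among non-negative solutions. Together with (4), it also gives part 2: we have $\delta_c\ge0$ in the first case and $\delta_{c'}\le0$ in the second.

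If $u$ is any weak solution, test the equation with $u_-=\max(-u,0)$. By (5),
$$\int u_-=\mu\int\frac{u_-^2}{r^2}-\int P^2(-du_-)\le(\mu-r_F^{-2}\bar\mu)\int\frac{u_-^2}{r^2}.$$
So $u\ge0$ whenever $\mu\le r_F^{-2}\bar\mu$.

**Non-existence for $\mu\ge\bar\mu$.** Suppose $u\ge0$ solves (P). Let $b=\beta C_0$. Choose $\tau>0$ so small that $\overline{B_\tau}\subset\Omega$, $b\tau<\beta/2$, and $\boldsymbol\Delta r\le(n-1)/r+C_0$ on $B_\tau$.

For $\beta/2\le\kappa<\beta$, the function $f_\kappa=r^{-\kappa}e^{br}$ lies in $H^1(B_\tau)$ and decreases in $r$. By (4),
$$\frac{\mathcal L_\mu f_\kappa}{f_\kappa}\le\frac{\kappa(n-2-\kappa)-\mu}{r^2}+\frac{\kappa C_0-(n-1-2\kappa)b}{r}-b^2-bC_0\le0.$$
Choose $\lambda>0$, independent of $\kappa$, with $\lambda f_\kappa<u$ on $\partial B_\tau$. Lemma 1 gives $u\ge\lambda f_\kappa$ in $B_\tau$. Letting $\kappa\to\beta$ yields $u\ge\lambda r^{-\beta}$, which contradicts $u/r\in L^2$. This completes part 1.

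For rigidity we use a quantitative estimate.

**Lemma 2.** *Assume $\mathbf K\le c$. Let $U\Subset M\setminus\{o\}$ be a domain, let $x_1\in U$, and let $0\le\eta\in C_c^\infty(U)$. Suppose $U\subset\Omega\subset B_\rho$, and put $w=\sigma_{\mu,\rho,c}(r)-u$. Then*
$$\int_{\operatorname{supp}\eta}w\le Cw(x_1),\qquad\Big(\int\eta\sqrt{|\sigma'(r)|\,\delta_c}\Big)^2\le Cw(x_1),$$
*where $C$ is independent of $\Omega$ and $\rho$.*

*Proof.* We know that $w\ge0$. By (3) and (4),
$$-\operatorname{div}(a\,dw)=\mu w/r^2+|\sigma'|\delta_c\ge|\sigma'|\delta_c\ge0\quad\text{in }U.$$
The ellipticity constants depend only on $F$ over $\overline U$. The weak Harnack inequality [GT, Theorem 8.18], applied along chains of balls, gives the first estimate.

Testing with $\eta^2/(w+s)$, where $s>0$, gives
$$\int\frac{\eta^2|\sigma'|\delta_c}{w+s}\le\int\langle a\,d\eta,d\eta\rangle\le C.$$
The second estimate follows from the first by Cauchy–Schwarz, on letting $s\to0$. ∎

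**Proof of part 3.** Suppose $w(x_1)=0$. Since $\Omega\setminus\{o\}$ is connected, Lemma 2 gives $w=0$ and $\delta_c=0$ throughout it. The zero extension of $u$ lies in $H^1(B_\rho)$ and equals $\sigma(r)\mathbf 1_\Omega$. Hence $\mathbf 1_\Omega\in H^1_{\rm loc}(B_\rho\setminus\{o\})$, so this indicator is a.e. constant. Thus $\Omega$ has full measure in $B_\rho$. By continuity, $\delta_c=0$ on $B_\rho\setminus\{o\}$, and the curvature identities follow from Section 2. ∎

## 4. Proof of Theorem B

The implication 3⇒2 follows from Theorem A(2), and 2⇒1 is trivial.

Assume 1. By (1), on each compact subset of $M\setminus\{o\}$ there is a constant $k>0$, independent of large $\rho$, such that
$$|\sigma_\rho'(r)|\ge k\,\sigma_\rho(r(x_1))\quad(\mu>0),\qquad|\sigma_\rho'(r)|\ge k\quad(\mu=0).$$
Apply Lemma 2 and let $\rho\to\infty$ along the given sequence. We obtain $\int\eta\sqrt{\delta_0}=0$ for every $\eta$. So $\boldsymbol\Delta r=(n-1)/r$ on $M\setminus\{o\}$.

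For $x\in M$, put $r_x=d_F(x,\cdot)$ and
$$\Theta_x(R)=\frac{\mathfrak m(\{r_x<R\})}{\omega_nR^n},$$
where $\omega_n$ is the volume of the Euclidean unit ball. In polar coordinates, $\boldsymbol\Delta r_x$ is the radial logarithmic derivative of the volume density. So $\Theta_x$ is non-decreasing, and it is constant exactly when $\boldsymbol\Delta r_x\equiv(n-1)/r_x$. Also $\Theta_x(0+)=1$. In particular, $\Theta_o\equiv1$.

Since $\{r_x<R\}\subset B_{R+r(x)}$, we get $\Theta_x(\infty)\le1$. Hence $\Theta_x\equiv1$ for every $x$. By Section 2, $\mathbf K(\cdot\,;\dot\gamma)$ and $\mathbf S(\dot\gamma)$ vanish along every geodesic $\gamma$ from every point. This proves 3.

For the last assertion we use [S3, Lemma 3.1]: if $\mathbf S=0$, then $\mathbf I$ is a Jacobi field along each geodesic. Its covariant derivative is $\mathbf J$. When $\mathbf K=0$, in a parallel orthonormal frame we therefore have
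$$\mathbf I(t)=\mathbf I(0)+t\,\mathbf J(0).\tag{6}$$
If $\mathbf J\not\equiv0$, this gives $\liminf\mathcal I(R)/R>0$. The next proposition handles the remaining case.

**Proposition 3.** *Let $(M^n,F)$, $n\ge2$, be simply connected and forward complete, with $l_F>0$ and $\mathbf K=\mathbf J=\mathbf S=0$. Then it is isometric to a Minkowski space.*

We use two known theorems.

* Calabi [C]: a locally strongly convex improper affine hypersphere whose affine metric is complete is an elliptic paraboloid.
* Li–Zhang [LZg, Theorem 2]: a Landsberg metric whose mean Berwald curvature has zero trace is Berwald. This applies when $\mathbf S=0$, since the mean Berwald curvature is $\frac12\mathbf S_{y^iy^j}$.

*Proof.* The curvature of the nonlinear connection is $\frac13(\partial_{y^l}R^i_k-\partial_{y^k}R^i_l)$, which vanishes. Nonlinear parallel transport preserves $F$, so it exists along every path. It is independent of the path because $M$ is simply connected. Thus each $v\in T_oM\setminus\{0\}$ extends to a vector field $Y(x,v)$ with
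$$\partial_jY^i=-N^i_j(x,Y).$$
For each $x$, the map $v\mapsto Y(x,v)$ is a diffeomorphism onto $T_xM\setminus\{0\}$.

Fix $v$. Let $h=g_Y$, and let $\nabla$ be the torsion-free connection with symbols $G^i_{jk}(x,Y(x,v))$. The Riemannian metric $h$ is complete, since $h\ge l_FF^2$ and closed forward balls are compact. Differentiating the equation for $Y$ in $v$ shows that the frame $E_a=\partial Y/\partial v^a$ is $\nabla$-parallel. Its dual coframe is therefore closed, and equals $(dq^a)$ for a local diffeomorphism $q:M\to\mathbb R^n$.

Since $Y$ is horizontal, $\nabla h$ is the horizontal Berwald derivative of $g$. This equals $-2L$, where $L$ is the totally symmetric Landsberg tensor, whose trace is $\mathbf J$. In the coordinates $q$ we get
$$\partial_ch_{ab}=-2L_{abc},\qquad\partial_c\log\det(h_{ab})=-2\mathbf J_c=0.$$
By the symmetry of $L$ and simple connectivity, $h_{ab}=\partial_a\partial_b\varphi$ for a function $\varphi$ on $M$. The determinant of this Hessian is constant.

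So $(q,\varphi):M\to\mathbb R^{n+1}$ is a locally strongly convex improper affine hypersphere. Its affine metric is a constant multiple of $h$. By Calabi's theorem, the $h_{ab}$ are constant, so $L(x,Y(x,v))=0$. As $v$ was arbitrary, $F$ is Landsberg, and hence Berwald by Li–Zhang.

Parallel transport is now linear, so $F(x,w^aE_a)=F(o,w)$ for all $w$. Thus $q$ is a local isometry into a Minkowski space. It is also a local isometry from the complete metric $h$ to a constant Euclidean metric. Hence it is a covering of $\mathbb R^n$, and so a diffeomorphism. ∎

This completes the proof of Theorem B.

## 5. Proof of Theorem C

We construct the geodesics first and the metric afterwards. Define
$$\mathcal Hf(t)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(s)}{s-t}\,ds,\qquad\mathcal Cf(\zeta)=\frac1\pi\int\frac{f(s)}{s-\zeta}\,ds.$$
Both act componentwise. The Hilbert transform $\mathcal H$ is an isometry of $L^2(\mathbb R)$ and of $H^1(\mathbb R)$. It commutes with translations and positive dilations. For real $f\in C_c^\infty(\mathbb R)$ we use three facts.

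* **(H1)** $\mathcal Cf$ is holomorphic off $\operatorname{supp}f$ and tends to $0$ at infinity. From the upper half-plane it extends continuously to $\mathbb R$, with boundary values $\mathcal Hf+if$.
* **(H2)** If $\mathcal Hf(t)=0$ for all large $t$, then $f=0$. This follows from (H1) and the identity theorem.
* **(H3)** $\mathcal H[sf(s)](t)=t\,\mathcal Hf(t)+\frac1\pi\int f$.

### Step 1. The curves

For $q\in\mathbb R^n$ and $v\ne0$, consider the equation
$$\gamma(t)=q+tv+\varepsilon\,\mathcal H[V\circ\gamma](t).\tag{7}$$
By (H1), it says that $\gamma+i\varepsilon V(\gamma)$ bounds a holomorphic half-plane in $\mathbb C^n$ asymptotic to $q+\zeta v$.

Write $\gamma=q+tv+w$. If $|\varepsilon|\,\|DV\|_\infty<1$, the map $w\mapsto\varepsilon\mathcal H[V(q+tv+w)]$ is a contraction of $L^2(\mathbb R,\mathbb R^n)$. So (7) has a unique solution $\gamma_{q,v}$ with $w\in L^2$. By uniqueness,
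$$\gamma_{q+sv,v}(t)=\gamma_{q,v}(t+s),\qquad\gamma_{q,\lambda v}(t)=\gamma_{q,v}(\lambda t)\quad(\lambda>0).\tag{8}$$
Also $w=0$ if the line $q+\mathbb Rv$ misses $\operatorname{supp}V$.

We next prove smoothness. On the set where $|q|<3$, $\frac12<|v|<2$ and $\|w\|_{H^1}<1$, we have $\|w\|_\infty<1$. Hence $V(q+tv+w)$ is supported in $|t|\le10$. So on this set
$$(\varepsilon,q,v,w)\mapsto w-\varepsilon\mathcal H[V(q+tv+w)]$$
is a smooth map into $H^1$. At $\varepsilon=0$ it is the identity in $w$.

By the implicit function theorem, compactness and uniqueness, there is $\varepsilon_0>0$ such that $w\in H^1$ depends smoothly on $(\varepsilon,q,v)$ near the set $\{|\varepsilon|\le\varepsilon_0,\ |q|\le2,\ |v|=1\}$, with $\|w\|_\infty<1$. The symmetries (8) extend this to every line meeting $\{|x|\le2\}$. Near every other line, $w=0$.

Therefore $\Phi(q,v):=\gamma_{q,v}(0)$ is smooth in $(\varepsilon,q,v)$ and positively $0$-homogeneous in $v$, and
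$$\gamma_{q,v}(t)=\Phi(q+tv,v),\qquad|\Phi(q,v)-q|\le1.\tag{9}$$

### Step 2. Uniform estimates and the metric

In this step $\frac14\le|v|\le4$, and constants are independent of $\varepsilon$. The function $U(q,v)=V(\Phi(q,v))$ vanishes for $|q|\ge2$, so each of its derivatives is bounded. By (7) and (9),
$$\Phi=q+\varepsilon W,\qquad\dot\gamma_{q,v}(0)=v+\varepsilon Z,$$
where
$$W=\frac1\pi\int_0^\infty\frac{U(q+sv,v)-U(q-sv,v)}s\,ds,\qquad Z=v\cdot\partial_qW.$$
These functions are smooth. For $|q|\ge3$ the integrand vanishes near $s=0$, and integration by parts gives
$$W=\frac1\pi\int_{\mathbb R}U(q+sv,v)\frac{ds}s,\qquad Z=\frac1\pi\int_{\mathbb R}U(q+sv,v)\frac{ds}{s^2}.$$
Here the integrands are supported in an interval of bounded length on which $|s|$ is comparable to $|q|$. Each $v$-derivative costs at most a factor $C|q|$. Hence, for all $q$,
$$|\partial_q^j\partial_v^kW|\le C_{jk}(1+|q|)^{k-1},\qquad|\partial_q^j\partial_v^kZ|\le C_{jk}(1+|q|)^{k-2}.\tag{10}$$

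For small $\varepsilon$, the map $\Phi(\cdot,v)$ is the identity plus a contraction, so it is a diffeomorphism of $\mathbb R^n$. Let $Q(x,v)$ be its inverse. Differentiating $Q+\varepsilon W(Q,v)=x$ and using (10) gives
$$|Q_v|\le C\varepsilon,\qquad|Q_{vv}|\le C\varepsilon(1+|Q|).$$

Define
$$Y(x,v)=v+\varepsilon Z(Q(x,v),v).$$
It is positively $1$-homogeneous in $v$, and by (8),
$$\dot\gamma_{q,v}(t)=Y(\gamma_{q,v}(t),v).\tag{11}$$
The chain rule gives
$$Y_{vv}=\varepsilon\big(Z_{vv}+2Z_{qv}Q_v+Z_{qq}Q_vQ_v+Z_qQ_{vv}\big).$$
By (10), every term in the bracket is bounded. The lower derivatives are treated in the same way. So $\partial_v^k(Y-v)=O(\varepsilon)$ for $k=0,1,2$, **uniformly in $x$**.

By homogeneity, $Y(x,\cdot)$ is the identity plus a contraction on all of $\mathbb R^n$. It is thus a diffeomorphism of $\mathbb R^n\setminus\{0\}$. Its inverse $\nu(x,\cdot)$ satisfies the same estimates on $|y|=1$. Set
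$$F(x,y)=|\nu(x,y)|.$$
Then
$$g_{ij}=\nu_{y^i}\cdot\nu_{y^j}+\nu\cdot\nu_{y^iy^j}=\delta_{ij}+O(\varepsilon).$$
So $F$ is a Finsler metric, and part 1 holds.

### Step 3. The key identity

Fix $\gamma=\gamma_{q,v}$ and define the matrices
$$E(t)=\partial_q\gamma(t),\qquad\Gamma(t)=\varepsilon DV(\gamma(t)),\qquad\Lambda=\frac1\pi\int\Gamma E\,dt.$$
The matrix $E(t)=\Phi_q(q+tv,v)$ is invertible. The function $\Gamma$ is smooth and compactly supported, with $\|\Gamma\|_\infty<1$. We claim that
$$\partial_v\gamma(t)=E(t)\,(t\,\mathrm{Id}+\Lambda).\tag{12}$$

We may differentiate (7) in the parameters, because $V\circ\gamma$ is smooth and has locally uniformly compact support in $t$. This gives
$$E=\mathrm{Id}+\mathcal H[\Gamma E],\qquad\partial_v\gamma=t\,\mathrm{Id}+\mathcal H[\Gamma\,\partial_v\gamma].$$
The first equation and (H3) give
$$tE=t\,\mathrm{Id}+\mathcal H[\Gamma\,sE]-\Lambda,\qquad E\Lambda=\Lambda+\mathcal H[\Gamma E\Lambda].$$
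Adding these, we see that the difference $X$ of the two sides of (12) satisfies $X=\mathcal H[\Gamma X]$. Hence $X\in L^2$ and $\|X\|_2\le\|\Gamma\|_\infty\|X\|_2$. So $X=0$, as claimed.

### Step 4. The curves are geodesics, and $\mathbf K=0$

By Step 2, $(q,v)\mapsto(\gamma_{q,v}(0),\dot\gamma_{q,v}(0))$ is a diffeomorphism of $\mathbb R^n\times(\mathbb R^n\setminus\{0\})$. We can therefore define a smooth function $G$ by
$$G(\gamma(0),\dot\gamma(0))=-\tfrac12\ddot\gamma(0).$$
By (8), $G$ is positively $2$-homogeneous in $y$, and all the curves solve $\ddot\gamma+2G(\gamma,\dot\gamma)=0$. Put $N=G_y$.

Both $E$ and $\partial_v\gamma$ solve the linearized equation $\ddot X+2N\dot X+2G_xX=0$. By (12), so does $tE$. Subtracting $t$ times the equation for $E$ from the equation for $tE$ gives
$$\dot E+NE=0.\tag{13}$$

Differentiating (11) in $q$ gives $\dot E=Y_xE$. Differentiating it in $v$ and using (12) gives
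$$\dot E(t\,\mathrm{Id}+\Lambda)+E=Y_xE(t\,\mathrm{Id}+\Lambda)+Y_v.$$
Hence
$$Y_x=-N(x,Y),\qquad Y_v(\gamma(t),v)=E(t).\tag{14}$$

Let $\mathcal E=F^2/2$. Since $\mathcal E(x,Y(x,v))=|v|^2/2$, the first identity in (14) gives $\mathcal E_{x^j}=N^i_j\mathcal E_{y^i}$. Contracting with $y^j$ gives $y^j\mathcal E_{x^j}=2G^i\mathcal E_{y^i}$. Differentiate this in $y^k$ and use the preceding identity once more. The result is
$$2g_{ik}G^i=y^j\mathcal E_{x^jy^k}-\mathcal E_{x^k}.$$
This is the defining equation of the geodesic spray of $F$. So the $\gamma_{q,v}$ are exactly the geodesics of $F$, and $\gamma_{q,v}$ has speed $|v|$.

Along each geodesic, the columns of $E$ form a frame of Jacobi fields. They are parallel by (13). The Jacobi equation then gives $R_{\dot\gamma}=0$. Hence $\mathbf K\equiv0$.

### Step 5. $\mathbf S=0$

Here we use the special form of $V$. Only the first two rows of $DV$ are non-zero, and $\operatorname{div}V=0$. Therefore
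$$\vartheta(x):=\det(\mathrm{Id}+i\varepsilon DV(x))=1-\varepsilon^2(\psi_{11}\psi_{22}-\psi_{12}^2)$$
is real.

By (H1), the function $\det(\mathrm{Id}+\mathcal C[\Gamma E](\zeta))$ is holomorphic in the upper half-plane, is continuous up to $\mathbb R$, and tends to $1$ at infinity. Its boundary values are
$$\det(E+i\Gamma E)=\vartheta(\gamma(t))\det E(t),$$
which are real. By the maximum principle its imaginary part vanishes, so the function is identically $1$. Thus
$$\vartheta(\gamma(t))\det E(t)=1.\tag{15}$$

By (14) and (15), $\det Y_v(x,v)=1/\vartheta(x)$ for all $x$ and $v$. The $F$-unit ball at $x$ is the image of the Euclidean unit ball under $Y(x,\cdot)$, so its volume is $\omega_n/\vartheta(x)$. Hence the Busemann–Hausdorff measure is $\vartheta\,dx$. Finally, (13) and (15) give
$$\mathbf S(\dot\gamma)=\operatorname{tr}N-\frac d{dt}\log\vartheta(\gamma)=-\frac d{dt}\log\big(\vartheta(\gamma)\det E\big)=0.$$
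This proves part 2.

### Step 6. Non-triviality and linear growth

If $|x|>1$, the lines through $x$ in an open cone of directions miss the closed unit ball. So $G(x,\cdot)$ vanishes on this cone.

Suppose $F$ were Berwald. Then $G(x,\cdot)$ would be quadratic, and hence zero for $|x|>1$. Each $\gamma_{q,v}$ would be affine for large $t$. Since $\mathcal H[V\circ\gamma]$ tends to $0$, it would vanish for large $t$, and (H2) would give $V\circ\gamma=0$. Every point lies on a geodesic, so $V=0$, a contradiction.

Thus $F$ is not Berwald. By Proposition 3, $\mathbf J\not\equiv0$, so $F$ is not Landsberg.

The space is Finsler–Hadamard, so geodesics minimize. Then (9) gives
$$\big|d_F(x,x')-|x-x'|\big|\le2.$$
Consider a unit speed geodesic $\gamma_{q,v}$. If its line misses the closed unit ball, then $F(x,y)=|y|$ near $(\gamma,\dot\gamma)$, so $\mathbf I=\mathbf J=0$ along it. All other unit speed geodesics can be parametrized with $|q|\le1$ and $|v|=1$. On this compact family, (6) and (9) give, uniformly,
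$$|\mathbf I(t)|=|t|\,|\mathbf J(0)|+O(1),\qquad|\gamma(t)|=|t|+O(1).$$
Hence $\mathcal I(R)=CR+O(1)$, where $C=\max|\mathbf J(0)|>0$. This proves part 3.

### Step 7. Isometry classes

Absorb $\varepsilon$ into $V$. Let $\phi$ be an isometry between the metrics built from $V$ and $\tilde V$. At a distant point $x$, each metric is Euclidean outside a double cone of aperture $O(1/|x|)$. By part 1, $\phi$ is bi-Lipschitz for the Euclidean metric. So for large $|x|$ we have $|d\phi_x(y)|=|y|$ on an open set of $y$, and hence for all $y$. Thus $\phi$ agrees outside a ball with a Euclidean motion $T$. Let $T_0$ be the linear part of $T$.

For any geodesic $\gamma$, the geodesic $\tilde\gamma=\phi\circ\gamma$ equals $T\circ\gamma$ for large $t$. These two curves therefore have the same asymptote. By (7),
$$\tilde\gamma-T\circ\gamma=\mathcal H[\tilde V\circ\tilde\gamma-T_0V\circ\gamma].$$
The left side vanishes for large $t$, so (H2) shows that the bracket is zero. Hence $\tilde\gamma=T\circ\gamma$ everywhere, and $\tilde V\circ T=T_0V$. This proves part 4. ∎

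## 6. The converse of the Sobolev space theorem

Let $\|u\|_F^2=\int(F^{*2}(du)+u^2)\,d\mathfrak m$. Let $W_0^{1,2}$ consist of those $u$ for which $\|u-u_k\|_F\to0$ for some $u_k\in C_c^\infty(M)$. By [FKV, Theorem 1.1], this is a Banach space when $M$ is complete and $r_F<\infty$. Li and Zhao [LZo] proved that linearity forces $r_F<\infty$ for forward complete projectively flat metrics of constant curvature, with Lebesgue measure. In fact no geometric hypothesis is needed.

**Proposition 4.** *On any Finsler manifold with a smooth positive measure, $W_0^{1,2}$ is a vector space if and only if $r_F<\infty$.*

*Proof.* Sufficiency follows from the triangle inequality and $\|-u\|_F\le r_F\|u\|_F$.

Suppose $r_F=r_{F^*}=\infty$. For arbitrarily large $b\ge2$, we can find a small open set $U$, outside any given compact set, and a smooth function $\ell$ on $U$ with
$$F^*(d\ell)\le2,\qquad b/2\le F^*(-d\ell)\le2b.$$
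Let $f$ be the $1$-periodic sawtooth with slope $b^2$ on $[0,b^{-2}]$ and slope $-(1-b^{-2})^{-1}$ on $[b^{-2},1]$. Take $0\le\eta\in C_c^\infty(U)$ with $\int\eta^2=1$, and put $\phi_j=\eta f(j\ell)/j$. By periodic averaging, as $j\to\infty$,
$$\|\pm\phi_j\|_F^2\to\int\eta^2\Big(b^2F^{*2}(\pm d\ell)+\frac{F^{*2}(\mp d\ell)}{1-b^{-2}}\Big).$$
The limit is at most $10b^2$ for the plus sign and at least $b^4/4$ for the minus sign.

Smoothing and rescaling, we obtain $\chi_k\in C_c^\infty(M)$ with disjoint, locally finite supports, such that $\|\chi_k\|_F\le2^{-k}$ and $\|-\chi_k\|_F\ge1$. Then $u=\sum\chi_k$ lies in $W_0^{1,2}$. But $\|-u\|_F=\infty$, so $-u\notin W_0^{1,2}$. ∎

## References

[B] E. Bishop, *Differentiable manifolds in complex Euclidean space*, Duke Math. J. 32 (1965).

[BO] H. Brezis, L. Oswald, *Remarks on sublinear elliptic equations*, Nonlinear Anal. 10 (1986).

[C] E. Calabi, *Improper affine hyperspheres of convex type and a generalization of a theorem by K. Jörgens*, Michigan Math. J. 5 (1958); and *Complete affine hyperspheres I*, Symposia Math. 10 (1972).

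[DS] J. I. Díaz, J. E. Saá, *Existence et unicité de solutions positives pour certaines équations elliptiques quasilinéaires*, C. R. Acad. Sci. Paris 305 (1987).

[FKV] C. Farkas, A. Kristály, C. Varga, *Singular Poisson equations on Finsler–Hadamard manifolds*, Calc. Var. PDE 54 (2015); arXiv:1602.03707.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[K] A. Kristály, *Finsler–Sobolev inequalities: optimality & rigidity*, arXiv:2611.28624.

[LM] C. LeBrun, L. J. Mason, *Zoll manifolds and complex surfaces*, J. Differential Geom. 61 (2002).

[LZg] M. Li, L. Zhang, *Properties of Berwald scalar curvature*, Front. Math. China 15 (2020); arXiv:2006.10352.

[LZo] B. Li, W. Zhao, *Hilbert's fourth problem in the constant curvature setting*, arXiv:2510.25171.

[MS] L. Montoro, B. Sciunzi, *Remarks on a comparison principle for a doubly singular quasilinear anisotropic problem*, Rend. Lincei Mat. Appl. 35 (2024), 501–509.

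[S1] Z. Shen, *Lectures on Finsler Geometry*, World Scientific, 2001.

[S2] Z. Shen, *Finsler metrics with $\mathbf K=0$ and $\mathbf S=0$*, Canad. J. Math. 55 (2003), 112–132.

[S3] Z. Shen, *Finsler manifolds with nonpositive flag curvature and constant S-curvature*, Math. Z. 249 (2005). Numbering follows arXiv:math/0311232.

[WX] B. Y. Wu, Y. L. Xin, *Comparison theorems in Finsler geometry and their applications*, Math. Ann. 337 (2007).
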